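# Low Mach number limit and large-time behavior around non-planar diffusion waves for the Navier–Stokes–Fourier equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the compressible Navier–Stokes–Fourier equations on $\mathbb R^2\times\mathbb T$ when the far field is a two-dimensional Riemann datum. The gas is at rest at constant pressure, and its temperature is constant in each of several sectors of opening at least $\pi/2$. This includes four quadrants, triple junctions and corners. For small jumps we construct a self-similar solution of the zero Mach number system which is asymptotically planar along each interface and, in general, carries vorticity. We prove that this wave is globally stable for the compressible equations, uniformly in the Mach number $\varepsilon\in(0,1]$, under small three-dimensional perturbations that may be ill-prepared. This gives a global-in-time low Mach number limit with a rate. At fixed Mach number it determines the large-time profile of both temperature and velocity.

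## 1. Introduction

We consider a viscous, heat-conducting ideal gas at Mach number $\varepsilon\in(0,1]$:

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\varepsilon^{-2}\nabla p=\operatorname{div}\mathbb S(u),\\
E_t+\operatorname{div}((E+p)u)=\kappa\Delta\theta+\varepsilon^2\operatorname{div}(\mathbb S(u)u).
\end{cases}\tag{1.1}
$$

Here $p=\rho\theta$, $E=c_vp+\frac12\varepsilon^2\rho|u|^2$ and $\mathbb S(u)=\mu(\nabla u+\nabla u^t)+\lambda\operatorname{div}u\,\mathbb I$. The constants $\mu$, $\nu=2\mu+\lambda$, $\kappa$ and $c_v$ are positive. We put $\gamma=1+1/c_v$, $k=\kappa/(c_v+1)$ and $\mathcal Lu=\operatorname{div}\mathbb S(u)$. If $p=1+\varepsilon^2\pi$, the formal limit is

$$
\rho\theta=1,\quad \operatorname{div}(u-k\nabla\theta)=0,\quad \rho_t+\operatorname{div}(\rho u)=0,\quad(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla\pi=\mathcal Lu.\tag{1.2}
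$$

System (1.1) is invariant under

$$
(\rho,u,\theta)\mapsto(\rho,\Lambda u,\theta)(\Lambda^2t,\Lambda x),\qquad\varepsilon\mapsto\varepsilon/\Lambda .\tag{1.3}
$$

Thus the large-time behavior at fixed Mach number is itself a low Mach number problem.

The mathematical theory of the limit goes back to Klainerman and Majda [12]. For non-isentropic flows with ill-prepared data, Métivier and Schochet [17] treated the Euler equations and Alazard [1] treated (1.1), both locally in time. In one dimension, Huang, Wang and Wang [9] proved global convergence to a diffusion wave whose strength is small but independent of $\varepsilon$. Ju, Li and Meng [11], whose paper is the starting point of this one, extended this to $\mathbb R\times\mathbb T^2$. They require the dependence of the data on the transverse variables to be exponentially small in $\varepsilon^{-2}$.

At fixed Mach number the diffusion wave is known as the viscous contact wave. Its stability on the line is due to Huang, Matsumura and Xin [8] and Huang, Xin and Yang [10]; see [15] for decay rates. Duan, Huang, Li and Xu [4] treated $\mathbb R\times\mathbb T^2$. Stability in $\mathbb R^3$ was obtained recently by Huang, Li, Wu and Xu [7] and by Li and Liu [14].

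All these waves depend on one space variable. In the two-dimensional Riemann problem of gas dynamics [19], several planar waves meet at a point. To our knowledge, the large-time behavior of (1.1) has not been determined for any non-planar datum of this kind. Our aim is to determine it when the waves are weak contact discontinuities without slip.

Let $a_1,\dots,a_J\in\mathbb R^2$, $J\ge2$, be unit vectors with

$$
a_i\cdot a_j\le0\qquad(i\ne j).\tag{1.4}
$$

Let $\Sigma$ be the union of the rays $\mathbb R_+a_j$. Condition (1.4) says that no sector of $\mathbb R^2\setminus\Sigma$ is acute. Let $\Theta_*$ be constant in each sector, with $\delta=\sup|\Theta_*-1|>0$. Then $(\rho,u,\theta)=(1/\Theta_*,0,\Theta_*)$ is a stationary weak solution of the Euler equations.

Put $b_j=a_j^\perp$, $\xi_j=x\cdot a_j$ and $\eta_j=x\cdot b_j$. The planar diffusion wave of the $j$-th ray is the solution $\Theta_j(\eta_j/\sqrt t)$ of $\theta_t=k(\theta\theta_{\eta\eta}-\theta_\eta^2)$ that joins the two adjacent values of $\Theta_*$. With $U_j=k\nabla\Theta_j$ it solves (1.2). For small $\delta$ it exists and satisfies

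$$
|\partial^l(\Theta_j(\eta)-\Theta_j(\pm\infty))|\le C_l\delta e^{-c\eta^2}\qquad(\pm\eta\ge0,\ l\ge0);\tag{1.5}
$$

see [3] and [7, Lemma 2.1].

Section 2 constructs the non-planar wave and the ansatz and states the results. Section 3 proves a stability estimate that is uniform in $\varepsilon$. Section 4 applies it to planar solutions, and Section 5 proves the main theorem.

### Notation

- The initial time is $t=1$, and $\varepsilon_t=\varepsilon/\sqrt t$. Constants depend only on the physical coefficients, the rays and the fixed exponents.
- Each quantity has a *degree* under (1.3). The degree of $\rho,\theta,p$ is $0$, that of $u$ is $1$, and that of $\varepsilon$ is $-1$. Each $\partial_x$ adds $1$ and each $\partial_t$ adds $2$.
- If $f$ has degree $j$, then $\|f(t)\|_X$ is the $X$-norm of $y\mapsto t^{j/2}f(t,\sqrt t\,y)$. Pointwise bounds and multiplier norms refer to the same rescaled function. We write $\|\cdot\|=\|\cdot\|_{L^2}$. The ordinary $L^2$ norm is $|\cdot|_2$.
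- By (1.3), an inequality between rescaled quantities may be checked *at unit time*, that is, at $t=1$ with $\varepsilon$ replaced by $\varepsilon_t$. We do this throughout.
- Rescaling shrinks $\mathbb T$, on which we always use the normalized measure. The Sobolev and product inequalities are then uniform, since a short period has an integer multiple comparable to $1$.
- $\mathbb P$ is the Leray projection, $\mathbb Q=I-\mathbb P$, and $d_\Sigma(y)=\operatorname{dist}(y,\Sigma)$.

## 2. Construction of the ansatz and main theorems

### 2.1 Reformulation

Set

$$
m=\rho u,\qquad E=c_v(1+\varepsilon e),\qquad n=m-k\nabla\log\theta,\qquad \mathbf W=(e,m,\theta).
$$

Near the state $(\rho,u,\theta)=(1,0,1)$, the map $(\varepsilon e,\varepsilon m,\theta)\mapsto(\rho,\varepsilon u,\theta)$ is a diffeomorphism independent of $\varepsilon$, and $u=\theta m/p$. System (1.1) is equivalent to

$$
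e_t+\frac\gamma\varepsilon\operatorname{div}(\theta n)=\operatorname{div}F_1,\qquad m_t+\frac1\varepsilon\nabla e=\operatorname{div}F_2,\qquad\theta_t=F_3,\tag{2.1}
$$

where

$$
\begin{aligned}
F_1&=\varepsilon(\gamma-1)\big(\mathbb S(u)u-\tfrac12(m\cdot u)u\big),\qquad F_2=\mathbb S(u)-m\otimes u+\tfrac{\gamma-1}2(m\cdot u)\mathbb I,\\
F_3&=-u\cdot\nabla\theta+(\gamma-1)\rho^{-1}\big(\kappa\Delta\theta-p\operatorname{div}u+\varepsilon^2\mathbb S(u):\nabla u\big).
\end{aligned}
$$

These are smooth functions of $\varepsilon\in[0,1]$, of $(\varepsilon e,m,\theta)$, and of their derivatives up to order two. Let $F_i^0$ be their values at $\varepsilon=0$, $\varepsilon e=0$. With $P=\pi+\frac{\gamma-1}2m\cdot u$, system (1.2) becomes

$$
\operatorname{div}(\theta n)=0,\qquad m_t+\nabla P=\operatorname{div}F_2^0,\qquad\theta_t=F_3^0 .\tag{2.2}
$$

### 2.2 The non-planar diffusion wave

Choose smooth cutoffs $\varphi_j$ supported in disjoint narrow cones about the rays. For $|y|\ge1$ they are homogeneous of degree zero and equal to $1$ near the $j$-th ray. For $|y|\ge 1$ set

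$$
\Theta^\flat=\Big(1-\sum\varphi_j\Big)\Theta_*+\sum\varphi_j\Theta_j,
$$

and extend it smoothly inside with $\Theta^\flat-1=O(\delta)$. By (1.4), no other ray enters the half-plane $\xi_j>0$. Hence (1.5) gives

$$
|\partial^\alpha\nabla\Theta^\flat|\lesssim\delta e^{-d_\Sigma},\qquad|\partial^\alpha(\Theta^\flat-\Theta_j)|\lesssim\delta e^{-\xi_j}\quad\text{for }\xi_j\ge0.\tag{2.3}
$$

Let $H^l_*$ be the space $H^l(\mathbb R^2)$ with weight $\langle y\rangle^{9/10}$, and let $X=\{f\in H^{22}_*:\ y\cdot\nabla f\in H^{20}_*\}$.

**Theorem 2.1 (The diffusion wave).** *For small $\delta$, system (1.2) has a solution $\theta=\Theta(x/\sqrt t)$, $u=t^{-1/2}U(x/\sqrt t)$ on $\mathbb R^2$ with*

$$
\Theta=\Theta^\flat+\Theta^c,\qquad U=k\nabla\Theta+V,\qquad\operatorname{div}V=0,\qquad\|(\Theta^c,V)\|_X\lesssim\delta .
$$

*In particular, $\theta\to\Theta_*$ off $\Sigma$ as $t\to0$. Let $T_j=\int_{\mathbb R}|\partial_\eta\Theta_j|^2\Theta_j^{-1}d\eta$. If $\sum T_ja_j\ne0$, then $\operatorname{curl}U\not\equiv0$.*

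**Proof.** Put $\mathbb B=(U\otimes U-|U|^2\mathbb I)/\Theta$, $L_0=-k\Delta-\frac12y\cdot\nabla$ and $L_1=-\mu\Delta-\frac12(1+y\cdot\nabla)$. The profile equations are

$$
\begin{aligned}
L_0\Theta^c&=k(\Theta-1)\Delta\Theta-k|\nabla\Theta|^2-V\cdot\nabla\Theta-L_0\Theta^\flat,\\
L_1V+\nabla Q&=\tfrac12(1+y\cdot\nabla)\big((\Theta^{-1}-1)V\big)-\operatorname{div}\mathbb B .
\end{aligned}\tag{2.4}
$$

The pressure in (2.2) is

$$
P=P^{\rm loc}+Q,\qquad P^{\rm loc}=\nu k\Delta\Theta-kF^0_3/\Theta+\tfrac{\gamma-3}2|U|^2/\Theta .
$$

For a planar wave $\operatorname{div}\mathbb B=0$ and $Q=0$. We write $P_j$ for its pressure.

We first invert $L_1$. For $f\in H^{20}_*$, the function

$$
z(t)=\int_0^te^{\mu(t-\tau)\Delta}\tau^{-3/2}f(\cdot/\sqrt\tau)\,d\tau
$$

is self-similar, and $L_1z(1)=f$. For $\tau\le\frac12$, the operator $e^{\mu(1-\tau)\Delta}$ maps $L^2(|y|^{9/5}dy)$ to $H^0_*$, because functions in the former space are locally integrable. So the integrand for $z(1)$ has norm $O(\tau^{-3/2+19/20})$, and $z(1)\in H^0_*$.

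Weighted energy estimates for the heat equation now bound $z$ in $L^2(1,2;H^{22}_*)$. By self-similarity they bound $z(1)$ in $H^{22}_*$, and the equation then bounds $y\cdot\nabla z(1)$. Thus $L_1$ has a bounded right inverse $H^{20}_*\to X$ that preserves solenoidal fields. The same argument with $\tau^{-1}$ in place of $\tau^{-3/2}$ applies to $L_0$.

Since $\langle y\rangle^{9/5}$ is an $A_2$ weight, $\mathbb P$ is bounded on $H^{20}_*$ [18]. At $(\Theta^c,V)=0$ the right sides of (2.4) are $O(\delta e^{-|y|})$ with all derivatives, because planar waves are exact solutions. On a ball of radius $C\delta$ in $X$, they are Lipschitz into $H^{20}_*$ with constant $O(\delta)$. The contraction principle gives the solution.

Poincaré's inequality on dyadic annuli shows that, after subtracting a constant from $Q$,

$$
\|\nabla Q\|_{H^{20}_*}+\|\langle y\rangle^{-1/10}Q\|\lesssim\delta.\tag{2.5}
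$$

Finally, suppose $\operatorname{curl}U=0$. Then $V=0$ and $\operatorname{div}\mathbb B=-\nabla Q$. Test this with $\psi(y/R)$, where $\psi\in C_c^\infty$ is solenoidal and constant near $0$, and let $R\to\infty$. The terms containing $\Theta^c$ are $O(R^{-1/2})$. We obtain

$$
0=\sum_jT_j\int_0^\infty (b_j\otimes b_j:\nabla\psi)(\xi a_j)\,d\xi=\psi(0)\cdot\sum_jT_ja_j .
$$

Since $\psi(0)$ is arbitrary, $\sum T_ja_j=0$. ∎

From now on $\Theta,U,V,P,Q$ and their planar versions are regarded as self-similar functions of $(t,x)$. We write $\bar m=U/\Theta$ and $\bar{\mathbf W}=(0,\bar m,\Theta)$, and similarly $\bar m_j$ and $\bar{\mathbf W}_j$.

### 2.3 The ansatz

As in [9, 11], the reference state has constant total energy:

$$
\bar\rho=\frac1\Theta,\qquad\bar u=U,\qquad\bar\theta=\Theta-\frac{\varepsilon^2|U|^2}{2c_v},\qquad\bar p=\bar\rho\bar\theta.\tag{2.6}
$$

Let $\mathbf W_j=(e_j,m_j,\theta_j)$ be the exact solution of (2.1), depending only on $(t,\eta_j)$, that starts from the planar version of (2.6). Section 4 shows that it is global and that $m_j-\bar m_j=\nabla\Psi_j$ with $\Psi_j\in L^2(\mathbb R)$. Put $\vartheta_j=\theta_j-\Theta_j$.

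Fix a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set

$$
L=\varepsilon_t^{-7/10},\qquad\chi_j=\chi\Big(\frac{\xi_j}{L\sqrt t}\Big),\qquad\chi_0=1-\chi\Big(\frac{|(x_1,x_2)|}{L\sqrt t}\Big).
$$

With $P^*=P^{\rm loc}-\sum\chi_jP_j+\chi_0Q$, the ansatz $\tilde{\mathbf W}$ is

$$
\tilde e=\varepsilon P^*+\sum\chi_je_j,\qquad\tilde m=\bar m+\sum\nabla(\chi_j\Psi_j),\qquad\tilde\theta=\Theta+\sum\chi_j\vartheta_j.\tag{2.7}
$$

All sums run over $1\le j\le J$. We regard these functions as defined on $\mathbb R^2\times\mathbb T$, with zero third velocity component.

### 2.4 Main results

For data on $\mathbb R^2\times\mathbb T$ at $t=1$, let

$$
\mathcal N_0=\Big\|\Big(\frac{p-\bar p}\varepsilon,\,u-\bar u\Big)\Big\|_{H^2\cap L^{8/5}}+\big\|\big(p-\bar p,\,\varepsilon(u-\bar u),\,\theta-\bar\theta\big)\big\|_{H^3}.
$$

**Theorem 2.2 (Uniform global stability).** *Assume (1.4). There are $\delta_0,C>0$ with the following property. If $\delta+\mathcal N_0\le\delta_0$ and $\varepsilon\in(0,1]$, then (1.1) has a unique global solution with*

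$$
\mathbf W-\tilde{\mathbf W}\in C([1,\infty);H^3),\qquad (u-\tilde u,\theta-\tilde\theta)\in L^2_{\rm loc}([1,\infty);H^4).
$$

*In the original variables, for all $t\ge1$ and all $x$,*

$$
\Big|\rho-\frac1\Theta\Big|+|\theta-\Theta|+\sqrt t\,\Big(|u-U|+\frac{|p-1|}\varepsilon\Big)\le C\big(\mathcal N_0+\delta\varepsilon^{1/8}\big)t^{-1/16}.\tag{2.8}
$$

The next statement follows immediately from (2.8).

**Corollary 2.3.**

1. *(Low Mach number limit.) If $\mathcal N_0\to0$ as $\varepsilon\to0$, at any rate, then $(\rho,u,\theta)\to(1/\Theta,U,\Theta)$ uniformly in space and in $t\ge1$.*
2. *(Large-time behavior.) For fixed $\varepsilon$, the functions $(\theta,\sqrt t\,u)(t,\sqrt t\,y,x_3)$ converge uniformly to the profile $(\Theta,U)(y)$ as $t\to\infty$. In particular, $(\rho,u,\theta)(t,ty,x_3)$ tends to the Euler solution $(1/\Theta_*,0,\Theta_*)(y)$, uniformly away from $\Sigma$.*

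**Remark 2.4.** The wave is not a superposition of planar waves. Each interface pulls on the junction with a force proportional to $T_ja_j$, and unbalanced forces drive a vortical flow. This happens at every corner and every T-junction. The flow has the same order $t^{-1/2}$ as the velocity inside the layers, so (2.8) detects it.

**Remark 2.5.** The threshold $\delta_0$ does not depend on $\varepsilon$. The perturbation may be ill-prepared and may depend on $x_3$ at order one in $\varepsilon$. Data independent of $x_3$, with $u_3=0$, give the same theorem on $\mathbb R^2$.

**Remark 2.6.** The following cases are not covered: acute sectors, large jumps, and data that differ from the planar waves far out along the rays. For perturbations of fixed size we prove (2.8), but we do not identify the limit $\varepsilon\to0$ at finite times. The exponents in (2.8) are not claimed to be optimal.

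### 2.5 Challenges and strategy

- **The wave radiates infinite energy.** Each layer emits acoustic fronts along its whole length. For one planar layer, the exact one-dimensional solution can serve as the background [7, 14]. At a junction these solutions must be glued. Cutting the fronts where they leave the sound cone gives an error of exactly critical size. Condition (1.4) lets us cut at the much shorter distance $L\sqrt t$, because the fronts never cross another layer.

- **The sound speed is not constant.** Commutators of derivatives with $\theta\nabla/\varepsilon$ are singular. In the spirit of [1, 17], we use energies built from powers of $H=-\operatorname{div}(\theta\nabla)$. In two dimensions the $L^2$ norm of the velocity is scale invariant and gives no decay. We therefore add a negative Sobolev norm, as in [5]. It is built from a fractional power of $H$, and its time derivative is controlled by operator monotonicity.

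- **The fronts scatter on the temperature perturbation.** This coupling carries a factor $\varepsilon^{-1}$ and is also critical. A related coupling appears in [7, 14]. We absorb it by a ghost weight in the sense of Alinhac [2]. This requires planar estimates without the logarithmic loss present in [7, 15], and we prove them in Section 4.

## 3. Uniform estimates

### 3.1 Statement of the a priori estimates

**Lemma 3.1.** *Let $s=\frac14$. Let $d$ be the distance to a finite union of rays or lines in $\mathbb R^2$. The following hold on $\mathbb R^2\times\mathbb T$, uniformly under shrinking of $\mathbb T$.*

1. *$\|d^{-s}f\|\lesssim\|f\|_{\dot H^s}$ and $\|f\|_{\dot H^{-s}}\lesssim\|d^sf\|$.*
2. *If $b=b(y_1,y_2)$, $|b|\le1$ and $|\nabla b|\le1/d$, then $b$ is a bounded multiplier on $\dot H^s$.*
3. *If $b\in H^2$, or if $b\in H^1(\mathbb R)$ is a function of one linear coordinate in $\mathbb R^2$, then $b$ multiplies $\dot H^s$ into $H^s$.*

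**Proof.** Part 1 is the one-dimensional fractional Hardy inequality, valid for $s<\frac12$, together with its dual.

For part 2, we have $\int|b(y)-b(y')|^2|y-y'|^{-2-2s}dy'\lesssim d(y)^{-2s}$. Insert this in the Gagliardo seminorm and use part 1.

For part 3, split $f$ at frequency one. The low part lies in $W^{1,\infty}$ and the high part in $H^s$. If $b$ depends on one coordinate, do this in that coordinate only. ∎

We treat two cases at once:

- **Case I:** $\Omega=\mathbb R$, scalar velocity, $d_0=1$, $s=1$, $\sigma_*=\frac14$.
- **Case II:** $\Omega=\mathbb R^2\times\mathbb T$, $d_0=2$, $s=\frac14$, $\sigma_*=\frac18$.

In both cases $2\sigma_*=s+\frac{d_0}2-1$. Fix an integer $N\ge2$.

In this section $\tilde{\mathbf W}$ is any function that solves (2.1) for $t\ge1$ with errors $r=(r_1,r_2,r_3)$ added to the right sides. Suppose that $\tilde n=v+\varepsilon h$ and that, for all $t\ge1$, the following hold.

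**(H1)** $\|(\tilde e,\tilde m,\tilde\theta-1,\tilde\theta_t,v,v_t)\|_{W^{N+3,\infty}}\le\delta$.

**(H2)** In Case I, $v=0$. In Case II, multiplication by $\tilde\theta-1$ has norm at most $\delta$ on $\dot H^s$. Multiplication by $\tilde\theta_t$, $v$ or $v_t$ has norm at most $\delta$ from $\dot H^s$ to $L^2$.

**(H3)** In the original variables, $g=\sum_{|\alpha|\le N}t^{1+|\alpha|/2}|\partial^\alpha h|$ satisfies $\sup_x\int_t^{2t}g^2\,d\tau/\tau\le\delta^2$.

For every quantity $f$ other than $n$, write $f'=f-\tilde f$. Define

$$
\begin{gathered}
\mathcal N_+=\|(e',m')\|_{H^N}+\|(\varepsilon e',\varepsilon m',\theta')\|_{H^{N+1}},\qquad\mathcal N=\mathcal N_++\|(e',m')\|_{\dot H^{-s}},\\
\mathcal R=\|r\|_{H^{N+1}}+\|(r_1,r_2)\|_{\dot H^{-s}} .
\end{gathered}
$$

**Proposition 3.2.** *Let $0<\sigma<\sigma_*$, and put $\mathcal M=\mathcal N(1)+\sup_tt^\sigma\mathcal R(t)$. If $\delta+\mathcal M$ is below a threshold independent of $\varepsilon$, then (2.1) has a unique global solution with $\mathbf W'\in C([1,\infty);H^{N+1})$ and $(u',\theta')\in L^2_{\rm loc}H^{N+2}$. Moreover,*

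$$
\mathcal N(t)\lesssim\mathcal M\,t^{-\sigma}.
$$

For fixed $\varepsilon$, local existence, uniqueness and continuation in this class follow from the standard iteration [16]. The $\dot H^{-s}$ regularity is propagated by the divergence form of (2.1). It therefore suffices to prove the estimate under the a priori assumption that $\bar\delta=\delta+\sup\mathcal N$ is small. The top-order computations are justified by mollification.

### 3.2 Perturbation equations

Define

$$
n'=n-\tilde n+\theta'v/\theta,\qquad\text{so that}\qquad\theta n-\tilde\theta\tilde n=\theta n'+\varepsilon\theta'h .
$$

Put

$$
\mathcal D=\|(e',n')\|_{H^{N+1}}+\|(\theta',\varepsilon u')\|_{H^{N+2}},\qquad\mathcal G^2=\sum_{|\alpha|\le N}\|g\,\partial^\alpha\theta'\|^2 .
$$

Then $\|\theta'h\|_{H^N}\lesssim\mathcal G$ and

$$
\mathcal N_+\approx\|(e',n')\|_{H^N}+\|(\rho',\varepsilon u',\theta')\|_{H^{N+1}}\lesssim\mathcal D .
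$$

By (H2), replacing $m'$ by $n'$ in $\mathcal N$ gives an equivalent norm.

Let $\mathcal O_l$ denote a function whose $H^l$ norm is $O(\bar\delta\mathcal D+\mathcal R)$. The space $H^l+W^{l,\infty}$ is an algebra for $l\ge2$. Hence the formulas of Section 2.1 give

$$
\begin{gathered}
m'=n'+k\nabla\theta'+\mathcal O_{N+1},\qquad u'=m'+\mathcal O_{N+1},\qquad F_1'=\mathcal O_N,\qquad\varepsilon F_1'=\mathcal O_{N+1},\\
F_2'=\mathbb S(u')+\mathcal O_N,\qquad\varepsilon F_2'=\varepsilon\mathbb S(u')+\mathcal O_{N+1},\qquad F_3'=\gamma k\Delta\theta'-(\gamma-1)\operatorname{div}u'+\mathcal O_N .
\end{gathered}\tag{3.1}
$$

In particular $\|\theta'_t\|_{H^N}\lesssim\mathcal D+\mathcal R$. Using $n_t=m_t-k\nabla\partial_t\log\theta$, we obtain

$$
\begin{cases}
e'_t+\frac\gamma\varepsilon\operatorname{div}(\theta n')=-\gamma\operatorname{div}(\theta'h)+f_1,\\
n'_t+\frac1\varepsilon\nabla e'=\mathcal Ln'+k(\gamma-1)\nabla\operatorname{div}n'+k(\nu-k)\nabla\Delta\theta'+f_2,\\
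\theta'_t=k\Delta\theta'-(\gamma-1)\operatorname{div}n'+f_3,
\end{cases}\tag{3.2}
$$

with

$$
\|(f_1,f_2,\nabla f_3)\|_{H^{N-1}\cap\dot H^{-s}}+\|f_3\|\lesssim\bar\delta\mathcal D+\mathcal R .
$$

Indeed, $f_3=\mathcal O_N$. Each term of $f_1$ and $f_2$ is a residual, a divergence of $\mathcal O_N$, or $\partial_t(\theta'v/\theta)$. The last term is controlled by (H1) and the dual of (H2).

On the pair $(\mathbb Qn',\nabla\theta')$, the diffusion in (3.2) is $\Delta$ times the matrix

$$
\mathsf D=\begin{pmatrix}\nu+k(\gamma-1)&k(\nu-k)\\-(\gamma-1)&k\end{pmatrix}.
$$

Take $\beta=k|\nu-k|/(\gamma-1)$ if $\nu\ne k$, and $\beta>0$ small otherwise. Then $\operatorname{diag}(1,\beta)\mathsf D$ has positive definite symmetric part. On $\mathbb Pn'$ the diffusion is $\mu\Delta$.

Consequently, for every real $l$, the diffusion terms tested in $\dot H^l$ against $(n',\beta\nabla\theta')$ give at most

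$$
-c\,\|\nabla(n',\nabla\theta')\|_{\dot H^l}^2.\tag{3.3}
$$

### 3.3 Higher order estimates

Let $E_0=\int(\gamma^{-1}e'^2+\theta|n'|^2+\theta'^2)$, evaluated on the rescaled solution.

**Lemma 3.3.** *There is a functional $\mathfrak F\approx\mathcal N_+^2$ such that*

$$
t\frac{d\mathfrak F}{dt}+2\mathfrak F+c\mathcal D^2+\frac c\delta\mathcal G^2\lesssim E_0+\varepsilon_t^2\mathcal N_+^2+\mathcal R^2.\tag{3.4}
$$

**Proof.** We differentiate the functionals below at unit time, and restore the time weights at the end.

**Step 1. The acoustic energy.** With $H=-\operatorname{div}(\theta\nabla)$ and $q=\operatorname{div}(\theta n')$, set

$$
E_N=\gamma^{-1}\langle H^Ne',e'\rangle+\langle H^{N-1}q,q\rangle+\|\mathbb Pn'\|_{\dot H^N}^2+\beta\|\nabla\theta'\|^2_{\dot H^N}.
$$

The singular terms in $dE_N/dt$ are $-\frac2\varepsilon\langle H^Ne',q\rangle+\frac2\varepsilon\langle H^{N-1}q,He'\rangle=0$.

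Multiplication by $\theta-1$ has norm $O(\bar\delta)$ on $H^l$ for $|l|\le N+1$. Hence the bilinear form of $E_N$ differs from the constant-coefficient one by $O(\bar\delta)$, both on $H^N\times H^N$ and on $H^{N+1}\times H^{N-1}$.

Multiplication by $\theta_t$ has norm $O(\delta+\mathcal D+\mathcal R)$ on $H^l$ for $|l|\le N$. So differentiating the coefficients costs $(\delta+\mathcal D+\mathcal R)\mathcal N_+^2\lesssim(\bar\delta\mathcal D+\mathcal R)\mathcal D$.

With $\mathcal D_1^2=\|\nabla^{N+1}n'\|^2+\|\nabla^{N+2}\theta'\|^2$, (3.3) gives

$$
\frac{dE_N}{dt}+c\mathcal D_1^2\lesssim(\bar\delta\mathcal D+\mathcal R+\mathcal G)\mathcal D.\tag{3.5}
$$

The singular terms also cancel in $E_0$, and $dE_0/dt\lesssim(\mathcal D+\mathcal R+\mathcal G)E_0^{1/2}$.

**Step 2. Density and velocity at top order.** By the chain rule, $\tilde{\mathbf W}$ satisfies the mass equation with an error of size $O(\mathcal R)$ in $H^{N+1}$. Its momentum equation shows that $\varepsilon\tilde u_t$ is $O(\delta)$ in $W^{N+1,\infty}$ plus $O(\mathcal R)$ in $H^{N+1}$. The difference of the two momentum equations then gives $\|\varepsilon u'_t\|_{H^N}\lesssim\mathcal D+\mathcal R$.

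For $|\alpha|=N+1$, the commutator estimates yield

$$
\begin{aligned}
(\partial_t+u\cdot\nabla)\partial^\alpha\rho'+\rho\operatorname{div}\partial^\alpha u'&=\mathcal O_0,\\
\rho(\partial_t+u\cdot\nabla)\partial^\alpha(\varepsilon u')+\varepsilon^{-1}\nabla\partial^\alpha p'-\mathcal L\partial^\alpha(\varepsilon u')&=\mathcal O_0 .
\end{aligned}
$$

Since $p'=\theta\rho'+\tilde\rho\theta'$, we have $\partial^\alpha p'=\theta\partial^\alpha\rho'+\partial^\alpha\theta'+\mathcal O_1$.

Test the two equations with $(\theta/\rho)\partial^\alpha\rho'$ and $\varepsilon\partial^\alpha u'$. The terms $\theta\,\partial^\alpha\rho'\operatorname{div}\partial^\alpha u'$ cancel. The remaining pressure terms are bounded by $(\mathcal D_1+\bar\delta\mathcal D+\mathcal R)\|\partial^\alpha u'\|$. Therefore

$$
\mathcal T=\sum_{|\alpha|=N+1}\int\Big(\frac\theta\rho|\partial^\alpha\rho'|^2+\varepsilon^2\rho|\partial^\alpha u'|^2\Big)
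$$

satisfies

$$
\frac{d\mathcal T}{dt}+c\varepsilon^2\|\nabla^{N+2}u'\|^2\lesssim\mathcal D_1^2+(\bar\delta\mathcal D+\mathcal R)\mathcal D.\tag{3.6}
$$

**Step 3. Dissipation of $e'$.** By (2.1) and (3.1),

$$
\varepsilon m'_t=-\nabla e'+\varepsilon\mathcal Lu'+\mathcal O_N,\qquad\varepsilon e'_t=-\gamma\operatorname{div}n'+\mathcal O_N .
$$

Hence $\mathcal X=\varepsilon\sum_{|\alpha|=N}\int\partial^\alpha m'\cdot\nabla\partial^\alpha e'$ satisfies $|\mathcal X|\lesssim\mathcal N_+^2$ and

$$
\frac{d\mathcal X}{dt}+c\|\nabla^{N+1}e'\|^2\lesssim\varepsilon^2\|\nabla^{N+2}u'\|^2+\mathcal D_1^2+(\bar\delta\mathcal D+\mathcal R)\mathcal D.\tag{3.7}
$$

**Step 4. The ghost weight.** Let $\mathcal W(t,x)=\int_t^\infty(t/\tau)\,g^2(\tau,x)\,d\tau/\tau$. By (H3), $0\le\mathcal W\lesssim\delta^2$, and $t\mathcal W_t=\mathcal W-g^2$.

Thus $\Gamma=\delta^{-1}\sum_{|\alpha|\le N}\int\mathcal W|\partial^\alpha\theta'|^2$ satisfies $0\le\Gamma\lesssim\delta\mathcal N_+^2$ and

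$$
\frac{d\Gamma}{dt}+\delta^{-1}\mathcal G^2\lesssim\delta(\mathcal D+\mathcal R)\mathcal D.\tag{3.8}
$$

**Step 5. Conclusion.** Take $\mathfrak F=K_0E_0+E_N+c_1\mathcal T+c_2\mathcal X+\Gamma$ with $c_2\ll c_1\ll1\ll K_0$, evaluated on the rescaled solution. Then $\mathfrak F\approx\mathcal N_+^2$.

Add (3.5)–(3.8), and use $C\mathcal G\mathcal D\le\frac1{4\delta}\mathcal G^2+C^2\delta\mathcal D^2$. The time weights contribute $O(\mathcal N_+^2)$. For any $\iota>0$, interpolation and the bound $\varepsilon^2\|(e',m')\|^2_{H^{N+1}}\lesssim\varepsilon\mathcal N_+\mathcal D$ give

$$
\mathcal N_+^2\le\iota\mathcal D^2+C_\iota(E_0+\varepsilon_t^2\mathcal N_+^2).
$$

This proves (3.4). ∎

### 3.4 Estimates for the low frequencies

**Lemma 3.4.** *There is a functional $E_-\approx\|(e',n',\nabla\theta')\|^2_{\dot H^{-s}}$ such that*

$$
t\frac{dE_-}{dt}+2\sigma_*E_-\lesssim\big(\bar\delta(\mathcal D+\mathcal N)+\mathcal R+\mathcal G\big)(\mathcal D+\mathcal N).\tag{3.9}
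$$

**Proof.** Define $\nabla\phi=\Pi n'$ by $\operatorname{div}(\theta(n'-\nabla\phi))=0$. In Case I, $\Pi=I$. In Case II, (H2) and Lemma 3.1 show that

$$
\Pi=(I+\mathbb Q(\theta-1))^{-1}\mathbb Q\theta=\mathbb Q+O(\bar\delta)
$$

on $L^2$ and on $\dot H^{-s}$. Set

$$
E_-=\gamma^{-1}\langle H^{-s}e',e'\rangle+\langle H^{1-s}\phi,\phi\rangle+\|\mathbb Pn'\|^2_{\dot H^{-s}}+\beta\|\nabla\theta'\|^2_{\dot H^{-s}}.
$$

We use the Löwner–Heinz inequality [6, 13]. It says that $0\le A\le B$ in the sense of forms implies $A^l\le B^l$ for $0\le l\le1$, and that the order is reversed for $-1\le l\le0$. Both exponents $-s$ and $1-s$ lie in $[-1,1]$. This has two consequences.

- Comparing $H$ with $-\Delta$ shows that the bilinear form of $E_-$ is within $O(\bar\delta)$ of the constant-coefficient $\dot H^{-s}$ form.
- Comparing $H$ at nearby times shows that differentiating the two powers of $H$ costs at most $C\|\theta_t\|_{L^\infty}E_-$.

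Differentiating the definition of $\phi$ gives

$$
\nabla\phi_t=\Pi\big(n'_t+\theta^{-1}\theta_t(n'-\nabla\phi)\big).
$$

The second term vanishes in Case I. In Case II its $\dot H^{-s}$ norm is $O((\delta+\mathcal D+\mathcal R)\|n'\|)$, by (H2) and Lemma 3.1.

The singular parts of $e'_t$ and $\phi_t$ are $\frac\gamma\varepsilon H\phi$ and $-\frac1\varepsilon e'$. They cancel in $dE_-/dt$. By (3.3), the diffusion terms contribute at most $C\bar\delta\mathcal D\mathcal N$. The remaining terms are bounded using (3.2). Finally, the rescaled functional carries the weight $t^{-2\sigma_*}$, which gives (3.9). ∎

### 3.5 Proof of Proposition 3.2

The last equation of (3.2) gives

$$
t\frac d{dt}\|\theta'\|^2+\frac{d_0}2\|\theta'\|^2\lesssim\|n'\|^2+(\bar\delta\mathcal D+\mathcal R)\mathcal D,
$$

and $d_0/2\ge2\sigma_*$. Interpolation gives $\|(e',n')\|^2\le\iota\mathcal D^2+C_\iota E_-$.

Fix $\sigma'\in(\sigma,\sigma_*)$ and put

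$$
\mathfrak E=K_2E_-+K_1\|\theta'\|^2+\mathfrak F\approx\mathcal N^2 .
$$

Choose $K_1$ large to absorb the $\theta'$ part of $E_0$ in (3.4). Then choose $K_2$ large to absorb the terms $\|(e',n')\|^2$. Finally take $\bar\delta$ small. Since $\varepsilon_t^2\le1/t$, we obtain

$$
t\frac{d\mathfrak E}{dt}+2\sigma'\mathfrak E\le Ct^{-1}\mathfrak E+C\mathcal R^2 .
$$

Grönwall's inequality gives $\mathcal N\lesssim\mathcal Mt^{-\sigma}$. This closes the a priori assumption. ∎

## 4. Estimates for the planar solutions

In this section we drop the index $j$ and write $x$ for $\eta_j$. All functions are one-dimensional. Put

$$
\zeta=\delta\varepsilon_t^{0.495}.
$$

**Proposition 4.1.** *For small $\delta$, the planar solution of Section 2.3 is global. We have $e=\mathsf E_x$ and $n=\mathsf N_x$, with*

$$
\|(\mathsf E,\mathsf N,\theta-\Theta)\|_{H^{30}}\lesssim\zeta,\qquad\|\theta-\Theta\|_{H^6}\lesssim\delta\varepsilon_t^{5/4}.\tag{4.1}
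$$

*In the original variables,*

$$
\sup_x\int_t^{2t}\sum_{i=0}^2\tau^{2+i}|\partial_x^in|^2\,\frac{d\tau}\tau\lesssim\delta^2\varepsilon^2.\tag{4.2}
$$

In particular, $\Psi=\mathsf N+k\log(\theta/\Theta)$ is $O(\zeta)$ in $H^{30}$ and vanishes at $t=1$.

**Proof.**

**Step 1. Global existence.** Take $\psi\in C_c^\infty$ with integral one, and let $M=\int P(1,x)\,dx$. We apply Proposition 3.2 in Case I, with $N=30$ and $\sigma=0.2475$, to

$$
\tilde e=\varepsilon P-\varepsilon^2Mt^{-3/2}\psi(\varepsilon x/t),\qquad\tilde m=\bar m,\qquad\tilde\theta=\Theta .
$$

Here $\tilde n=0$, so we take $v=h=0$.

At unit time, the antiderivatives of $\tilde e$ and $\tilde e_t$ are $O(\delta\varepsilon_t)$ on an interval of length $O(1/\varepsilon_t)$. They decay exponentially outside it. The residuals are

$$
r_1=\tilde e_t-\partial_x\tilde F_1,\qquad r_2=\partial_x\big(F_2^0-\tilde F_2-\varepsilon M\psi(\varepsilon x)\big),\qquad r_3=F_3^0-\tilde F_3 .
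$$

Hence $\mathcal R\lesssim\delta\varepsilon_t^{1/2}$. Likewise $\mathcal N(1)\lesssim\delta\varepsilon^{1/2}$. We obtain global existence and $\mathcal N\lesssim\zeta$, which gives the first bound in (4.1). It also gives $\|p-1\|_{H^{30}}\lesssim\varepsilon_t\zeta$.

Integrating (2.1) in $x$ yields

$$
\mathsf E_t+\frac\gamma\varepsilon\theta\mathsf N_x=F_1,\qquad\mathsf N_t+\frac1\varepsilon\mathsf E_x=F_2-\frac{kF_3}\theta.\tag{4.3}
$$

**Step 2. The temperature.** Let $\Phi=-\int_1^t(m-\bar m)\,d\tau$, so that $\Phi_x=\rho-1/\Theta$. Put $Z=\Phi-\varepsilon\mathsf E/(\gamma\theta)$. By (4.3),

$$
Z_t+k\,\partial_x\log(\theta/\Theta)=O(\varepsilon_t\zeta)\quad\text{in }L^2 .
$$

Moreover,

$$
\log(\theta/\Theta)=\log p-\log(\rho\Theta)=-bZ_x+O(\varepsilon_t\zeta)\quad\text{in }L^2,
$$

with $\frac12\le b\le2$. Since $Z$ has degree $-1$, testing with $Z$ gives

$$
t\frac d{dt}\|Z\|^2+\frac32\|Z\|^2\lesssim\varepsilon_t\zeta\|Z\|+(\varepsilon_t\zeta)^2,\qquad Z(1)=0 .
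$$

The quantity $(\varepsilon_t\zeta)^2$ is a multiple of $t^{-1.495}$. Therefore $\|Z\|+\|\Phi\|\lesssim\varepsilon_t\zeta$.

Interpolating with $\|\Phi\|_{H^{32}}\lesssim\zeta$ gives $\|\Phi\|_{H^7}\lesssim\zeta\varepsilon_t^{25/32}\le\delta\varepsilon_t^{5/4}$. Since $\theta=p/\rho$, this proves (4.1).

**Step 3. The leading acoustic wave.** Put $\nu_*=\nu+k(\gamma-1)$ and $\omega=e^{-|y|}$. By (4.1), $u=U+\Theta n+O(\delta\varepsilon_t^{5/4})$ in $H^5$. Thus (4.3) becomes

$$
\mathsf E_t+\frac\gamma\varepsilon\Theta\mathsf N_x=\mathrm{err},\qquad\mathsf N_t+\frac1\varepsilon\mathsf E_x-\nu_*(\Theta\mathsf N_x)_x=P+\mathrm{err}.\tag{4.4}
$$

Here "err" denotes a sum of two terms. The first has $L^2$ norm $O(\delta\varepsilon_t^{5/8})$. The second is bounded pointwise by $C\delta(\varepsilon_t^{1/4}+\mathbf 1_{t\le2})\,\omega$.

Indeed, $F_1$, $(\theta-\Theta)n/\varepsilon$, $n^2$ and the remaining terms containing $\theta-\Theta$, $p-1$ or $\varepsilon^2$ are of the first kind. The terms $O(|\Theta_x||n|)$ are of the second kind.

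We now construct an explicit solution of (4.4). Let $c_\pm=\pm\sqrt{\gamma\Theta(\pm\infty)}$ and $D_\pm=\frac12\nu_*\Theta(\pm\infty)$. In the original variables, set

$$
f_\pm=\varepsilon\,e^{tD_\pm\partial_x^2}\big[f_0(t-\varepsilon x/c_\pm)\big],\qquad f_0(\tau)=\tau^{-1/2}\mathbf 1_{\tau\ge1}.
$$

Then $\partial_tf_\pm+\frac{c_\pm}\varepsilon\partial_xf_\pm=D_\pm\partial_x^2f_\pm$.

Rescaling to unit time replaces $\mathbf 1_{\tau\ge1}$ by $\mathbf 1_{\tau\ge1/t}$. The Fourier transform of $\tau^{-1/2}\mathbf 1_{\tau\ge a}$ is $O(|\xi|^{-1/2})$, uniformly in $a\ge0$. Hence, for the rescaled functions,

$$
\|f_\pm\|_{L^\infty}+\|\partial_xf_\pm\|_{H^4}\lesssim\varepsilon_t^{1/2}.\tag{4.5}
$$

Expanding $f_0$ about $1$ gives $|\partial_x^i(f_\pm-\varepsilon_t)|\lesssim\varepsilon_t^2\langle y\rangle^2$ for $t\ge2$. For $t\le2$ we have $|\partial_x^if_\pm|\lesssim\varepsilon_t$.

Let $\psi_\pm(x/\sqrt t)$ be a smooth partition of unity with $\psi_\pm=1$ for $\pm y\ge1$. Put $A_0=M/(c_+-c_-)$. Define the exponentially decaying function $G$ by $\partial_yG=P-M\partial_y\psi_+$. Set

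$$
\mathsf N^\ell=A_0\sum_\pm\psi_\pm f_\pm,\qquad\mathsf E^\ell=A_0\sum_\pm\psi_\pm\big(c_\pm f_\pm+\varepsilon D_\pm\partial_xf_\pm\big)+\varepsilon t^{-1/2}G(x/\sqrt t).
$$

This pair also satisfies (4.4). To see this, note that with the constant coefficients $\Theta(\pm\infty)$ and without cutoffs, the only error is $A_0\varepsilon D_\pm^2\partial_x^3f_\pm$. Every other term contains $G$, a derivative of $\psi_\pm$, or $\psi_\pm(\Theta-\Theta(\pm\infty))$. After the cancellation with $P$, the bounds on $f_\pm$ show that these terms are $O(\delta\varepsilon_t\omega)$ for $t\ge2$ and $O(\delta\omega)$ for $t\le2$.

**Step 4. An estimate without loss.** The differences $A=\mathsf E-\mathsf E^\ell$ and $B=\mathsf N-\mathsf N^\ell$ satisfy (4.4) with $P$ removed. By (4.1) and (4.5),

$$
\|(A,B)\|_{L^\infty}+\|(A_x,B_x)\|_{H^2}\lesssim\zeta .
$$

We use a weighted energy of the type found in [9]. Let $\varpi=\int_0^{x/\sqrt t}e^{-|y|}dy$. In the original variables set

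$$
I=\int\Big(\frac{A^2}{\gamma\Theta}+B^2-2c_0\varpi AB+c_1\varepsilon BA_x\Big)dx,\qquad c_0\ll c_1\ll1 .
$$

Then $I\ge c|(A,B)|_2^2-C\delta^2\varepsilon$ and $I(1)\lesssim\delta^2\varepsilon$. We compute $dI/dt$ at unit time.

- The singular terms from the first two summands cancel. The third summand gives
$$
-\frac{c_0}\varepsilon\int\big(\varpi_xA^2+\gamma(\varpi\Theta)_xB^2\big)\le-\frac c\varepsilon\int\omega(A^2+B^2).
$$
- The last summand gives $-c_1\|A_x\|^2+c_1\gamma\int\Theta B_x^2+O(\varepsilon\delta\zeta)$.
- The viscous term gives $-2\nu_*\int\Theta B_x^2+O(c_0\|A_x\|\|B_x\|)$, together with a term containing $\varpi_x$.
- The terms containing $\Theta_t$, $\varpi_t$ or that factor $\varpi_x$, and the second part of "err", are bounded by
$$
C\delta(\varepsilon_t^{1/4}+\mathbf 1_{t\le2})\int\langle y\rangle\omega(|A|+|B|).
$$
The first item absorbs them, at a cost of $C\delta^2\varepsilon_t(\varepsilon_t^{1/2}+\mathbf 1_{t\le2})$.

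Returning to the original variables, we find

$$
\frac{dI}{dt}+c|(A_x,B_x)|_2^2\lesssim\delta\varepsilon^{5/8}t^{-17/16}|(A,B)|_2+\delta^2\varepsilon\,t^{-9/8}.
$$

Grönwall's inequality gives $\int_1^\infty|(A_x,B_x)|_2^2\,dt\lesssim\delta^2\varepsilon$. Combining this with (4.5), we get $\int_t^{2t}E_0\,d\tau/\tau\lesssim\delta^2\varepsilon_t$.

The other two terms on the right of (3.4) are $O(\delta^2\varepsilon_t)$ by Step 1. Multiplying (3.4) by $t$ and integrating therefore yields

$$
\mathcal N_+^2(t)+\int_t^{2t}\mathcal D^2\,\frac{d\tau}\tau\lesssim\delta^2\varepsilon_t.\tag{4.6}
$$

**Step 5. The bound at a fixed point.** Rescale the interval $[t,2t]$ to $[1,2]$. Here $n'=n$. For $i\le2$, (3.2) gives

$$
\varepsilon\partial_t(\partial^ie'\,\partial^in)+\tfrac12\partial_x\big(|\partial^ie'|^2+\gamma\theta|\partial^in|^2\big)=O\Big(\sum_{l=1}^3|\partial^l\theta|\sum_{l=0}^2|\partial^ln|^2\Big)+\varepsilon R_i,
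$$

where $\|R_i\|_{L^1}\lesssim\mathcal D^2+\mathcal R^2$. By (4.1), $|\partial^l\theta|\lesssim\delta e^{-|x|}+\delta\varepsilon_t$.

Integrate over $[1,2]\times(-\infty,x)$ and use (4.6). The quantity $S=\sup_x\int_1^2\sum_{i\le2}|\partial^in|^2dt$ then satisfies

$$
S\lesssim\delta S+\delta^2\varepsilon_t^2 .
$$

For small $\delta$ this is (4.2). ∎

## 5. Low Mach number limit and large-time behavior

We return to the ansatz (2.7) and apply Proposition 3.2 in Case II with $N=2$. We work at unit time, so $\varepsilon=\varepsilon_t$, $L=\varepsilon^{-7/10}$ and $\zeta=\delta\varepsilon^{0.495}$.

### 5.1 Estimates for the ansatz

We begin with three observations.

**(a) Terms localized in the layers.** Let $G$ be a smooth function of $(m,\theta)$ and their derivatives up to order two that vanishes at constant states with $m=0$. Put $G^*=G[\bar{\mathbf W}]-\sum\chi_jG[\bar{\mathbf W}_j]$. By Theorem 2.1,

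$$
G^*=\sum(\varphi_j-\chi_j)G[\bar{\mathbf W}_j]+O(\delta)\quad\text{in }H^8_* .
$$

The $j$-th summand is $O(\delta e^{-|\eta_j|}\mathbf 1_{|\xi_j|\le2L}+\delta e^{-|y|})$. The same description holds for $\partial_tG^*$. Using Lemma 3.1, and (2.5) for $\chi_0Q$, we get

$$
\|(G^*,\partial_tG^*,P^*,\partial_tP^*)\|_{H^8\cap\dot H^{-s}}\lesssim\delta L^{1/2},\qquad\|\nabla((1-\chi_0)Q)\|_{H^3\cap\dot H^{-s}}\lesssim\delta L^{-13/20}.\tag{5.1}
$$

**(b) Products.** Let $z(\eta_j)$ and $\hat z(\eta_i)$ have norm at most $1$ in $H^6(\mathbb R)$, with $i\ne j$. Then:

- on the strip $L\le\xi_j\le2L$, the $H^4$ norm of $z$ is $O(L^{1/2})$;
- on the half-plane $\xi_j\ge L$, the $H^4$ norm of $z(\bar{\mathbf W}-\bar{\mathbf W}_j)$ is $O(\delta L^{-9/10})$, by (2.3) and Theorem 2.1;
- on the region $\{\xi_i\ge L,\ \xi_j\ge L\}$, the $H^4$ norm of $z\hat z$ is $O(1)$.

In the last item, either $\eta_i$ and $\eta_j$ are independent coordinates or the region is empty.

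**(c) The nonlinear fluxes.** For $F\in\{F_1,F_2,F_3\}$ define

$$
[\![F]\!]=F[\tilde{\mathbf W}]-F^0[\bar{\mathbf W}]-\sum\chi_j\big(F[\mathbf W_j]-F^0[\bar{\mathbf W}_j]\big).
$$

We claim that

$$
\|[\![F]\!]\|_{H^4}\lesssim\zeta L^{1/2}=\delta\varepsilon^{0.145}.\tag{5.2}
$$

By (5.1), replacing $F^0$ by $F$ and deleting $\varepsilon P^*$ from $\tilde e$ costs $O(\delta\varepsilon L^{1/2})$. Put

$$
z_j=\mathbf W_j-\bar{\mathbf W}_j,\qquad\hat z_j=\chi_jz_j+(0,\Psi_j\nabla\chi_j,0).
$$

Below, $|z|$ includes the derivatives of $z$. Taylor's formula gives

$$
F\Big[\bar{\mathbf W}+\sum\hat z_j\Big]-F[\bar{\mathbf W}]=\sum_j\big(F[\bar{\mathbf W}_j+\hat z_j]-F[\bar{\mathbf W}_j]\big)+O\Big(\sum_j|\hat z_j||\bar{\mathbf W}-\bar{\mathbf W}_j|+\sum_{i\ne j}|\hat z_i||\hat z_j|\Big).
$$

The $j$-th summand equals $\chi_j(F[\mathbf W_j]-F[\bar{\mathbf W}_j])$ outside the strip $L\le\xi_j\le2L$. Inside the strip, both are $O(|z_j|+|\Psi_j|)$. The same expansion applies to the derivatives of $F$. So (5.2) follows from (b) and (4.1).

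**Lemma 5.1.** *The ansatz satisfies $\mathcal R\lesssim\delta\varepsilon_t^{1/8}$. It satisfies (H1)–(H3) with $C\delta$ in place of $\delta$ and with $v=V/\Theta$.*

**Proof.**

**Step 1. The temperature equation.** We have

$$
r_3=\sum\vartheta_j\partial_t\chi_j-[\![F_3]\!].
$$

The function $\partial_t\chi_j$ is bounded and supported in $L\le\xi_j\le2L$. Hence $\|r_3\|_{H^3}\lesssim\zeta L^{1/2}$.

**Step 2. The momentum equation.** Let $\mathbb G_j=F_2[\mathbf W_j]-F_2^0[\bar{\mathbf W}_j]$ and $g_j=b_j\cdot\mathbb G_jb_j$. The planar equations give

$$
\operatorname{div}\mathbb G_j=\nabla g_j,\qquad\partial_t\Psi_j+e_j/\varepsilon=P_j+g_j .
$$

The singular terms therefore cancel, and

$$
r_2=-\nabla((1-\chi_0)Q)+\sum\nabla(\Psi_j\partial_t\chi_j)-\operatorname{div}[\![F_2]\!]+\sum(g_j\mathbb I-\mathbb G_j)\nabla\chi_j .
$$

The first term is bounded by (5.1). The next two are divergences of functions of size $\zeta L^{1/2}$ in $H^4$. For the last term, apply Lemma 3.1 with the line $\xi_j=0$. Its norm in $H^3\cap\dot H^{-s}$ is $O(\zeta L^{-1/4})$.

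**Step 3. The energy equation.** Put $w_j=\theta_jm_j-k\nabla\theta_j$ and $\hat m_j=\nabla(\chi_j\Psi_j)$. Expanding (2.7) gives

$$
\tilde\theta\tilde n=V+\sum\chi_jw_j+\sum\Theta_j\Psi_j\nabla\chi_j+w_*,\tag{5.3}
$$

where

$$
w_*=\sum_j\Big[(\Theta-\Theta_j)\hat m_j+\vartheta_j\Big(\chi_j(\bar m-\bar m_j)-k\nabla\chi_j+\chi_j(\hat m_j-\nabla\Psi_j)+\chi_j\sum_{i\ne j}\hat m_i\Big)\Big].
$$

By (b) and both bounds in (4.1),

$$
\|w_*\|_{H^4}\lesssim\zeta L^{-9/10}+\delta\varepsilon^{5/4}\lesssim\delta\varepsilon^{9/8}.\tag{5.4}
$$

The vectors $w_j$ and $F_1[\mathbf W_j]$ are parallel to $b_j$, and so they are orthogonal to $\nabla\chi_j$. It follows that

$$
r_1=\varepsilon\partial_tP^*+\sum\partial_{\eta_j}(\mathsf E_j\partial_t\chi_j)+\frac\gamma\varepsilon\sum\Theta_j\Psi_j\Delta\chi_j+\frac\gamma\varepsilon\operatorname{div}w_*-\operatorname{div}[\![F_1]\!].
$$

In $H^3\cap\dot H^{-s}$, the five terms are bounded respectively by constant multiples of

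$$
\delta\varepsilon L^{1/2},\qquad\zeta L^{1/2},\qquad\varepsilon^{-1}\zeta L^{-5/4},\qquad\delta\varepsilon^{1/8},\qquad\zeta L^{1/2}.
$$

Each of these is at most $\delta\varepsilon^{1/8}$. This proves the bound on $\mathcal R$.

**Step 4. The hypotheses.** We have $\partial_t\vartheta_j=F_3[\mathbf W_j]-F_3^0[\bar{\mathbf W}_j]=O(\zeta)$ in $H^8(\mathbb R)$. So (H1) follows from Theorem 2.1, (4.1) and (5.1).

For (H2), apply part 2 of Lemma 3.1 to $\Theta^\flat-1$ and $\chi_j$. Apply part 1 to $\partial_t\Theta^\flat$. Apply part 3 to $\Theta^c$, $\vartheta_j$, $v$ and their time derivatives.

Finally, (5.3) gives

$$
h=\frac1{\varepsilon\tilde\theta}\Big(\sum\chi_jw_j+\sum\Theta_j\Psi_j\nabla\chi_j+w_*-v\sum\chi_j\vartheta_j\Big).
$$

By (4.1) and (5.4), the last three terms contribute $O(\delta)$ in $W^{2,\infty}$. Since $w_j=\theta_jn_j$, the first term satisfies (H3) by (4.2). ∎

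### 5.2 Proof of Theorem 2.2

We first estimate $\mathcal N(1)$. At $t=1$ we have $e_j=\Psi_j=0$. So $\tilde{\mathbf W}$ differs from the reference state (2.6) by

$$
\Big(\varepsilon P^*,\ 0,\ \frac{\varepsilon^2}{2c_v}\Big(|U|^2-\sum\chi_j|U_j|^2\Big)\Big).
$$

By (5.1), this contributes $O(\delta\varepsilon L^{1/2})$ to $\mathcal N(1)$.

The difference between the data and (2.6) is given by

$$
m-\bar m=\rho(u-\bar u)+(\rho-\bar\rho)\bar u,\qquad e=\frac{p-\bar p}\varepsilon+\frac{\varepsilon(\gamma-1)}2\big(m\cdot(u-\bar u)+(m-\bar m)\cdot\bar u\big).
$$

We have $L^{8/5}\cap L^2\subset\dot H^{-1/4}$. By Lemma 3.1, $\bar u$ multiplies $L^2$ into $\dot H^{-1/4}$. Hence

$$
\mathcal N(1)\lesssim\mathcal N_0+\delta\varepsilon^{1/8}.
$$

By Lemma 5.1, $t^{1/16}\mathcal R(t)\lesssim\delta\varepsilon^{1/8}$. Proposition 3.2 with $\sigma=\frac1{16}$ gives the unique global solution, together with

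$$
\mathcal N(t)\lesssim(\mathcal N_0+\delta\varepsilon^{1/8})\,t^{-1/16}.
$$

Sobolev embedding bounds the rescaled $L^\infty$ norm of $\mathbf W-\tilde{\mathbf W}$ by $\mathcal N$. By (4.1) and (5.1), the rescaled $L^\infty$ norm of $\tilde{\mathbf W}-\bar{\mathbf W}$ is $O(\delta\varepsilon_t^{1/8})$. Finally,

$$
u=\frac{\theta m}p,\qquad\rho=\frac p\theta,\qquad\frac{p-1}\varepsilon=e-\frac{\gamma-1}2\,\varepsilon\,m\cdot u .
$$

Undoing the rescaling gives (2.8). ∎
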